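# Sharp thresholds for multistage-decodable lattices: covering, packing and the Poltyrev exponent for Construction $\pi_A$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Narayanan proved that Construction $\pi_A$ lattices attain the Poltyrev limit under multistage decoding. We show that one sequence of such lattices can attain the full Poltyrev error exponent under multistage decoding while being good for packing, covering and quantization. In dimension $n$, primes up to $(\frac12+o(1))\ln n$ suffice, and the constant $\frac12$ is optimal. More generally, we determine which chains of primes allow the limit and which allow the exponent. Construction D over a fixed prime cannot do the same: if it attains the limit under multistage decoding, its error exponent is zero. We also show that nested Construction $\pi_A$ codes achieve the Gaussian channel capacity under multistage decoding.

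## 1. Setting and results

### 1.1 Definitions

Logarithms are natural and $Z_\sigma\sim\mathcal N(0,\sigma^2I_n)$. "Whp" means with probability $1-o(1)$ as $n\to\infty$.

A *chain* is a list of primes $p_1,\dots,p_L$, with repetitions allowed. Put $q_0=1$, $q_l=p_1\cdots p_l$ and $q=q_L$. Chains may depend on $n$. **We assume throughout that $\ln q=o(n)$.**

A lattice is *$q$-ary* if $q\mathbb Z^n\subseteq\Lambda\subseteq\mathbb Z^n$. Its level codes are
$$C_l=\{u\bmod p_l:\ u\in\mathbb Z^n,\ q_{l-1}u\in\Lambda\}\subseteq\mathbb F_{p_l}^n .$$
By the Chinese remainder theorem, the $q$-ary lattices are the Construction $\pi_D$ lattices of [1]. For distinct primes they are the Construction $\pi_A$ lattices, with component codes $C_l$. Construction D uses the chain $(p,\dots,p)$.

A decoder is a measurable map $D:\mathbb R^n\to\Lambda$, with error probability $P_e(\sigma)=\sup_{x\in\Lambda}\Pr[D(x+Z_\sigma)\ne x]$. It is *multistage* if, for every $l$, $D(y)\bmod q_l$ depends only on $y\bmod q_l$. This allows arbitrary component decoders, but no revision of earlier levels.

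The *standard decoder* starts from $x'=0$. At stage $l$ it decodes $C_l$ by maximum likelihood (ML) from $(y-x')/q_{l-1}\bmod p_l$, and adds a corresponding vector $q_{l-1}u\in\Lambda$ to $x'$. Finally it rounds $y$ to $x'+q\mathbb Z^n$. This is the serial modulo decoder of [1]. On the unconstrained channel it also equals the multistage decoder of [1], because treating the later levels as uniform makes $y\bmod q_l$ a sufficient statistic.

Let $\varepsilon_l(\sigma)$ be the ML error probability of $C_l$ under noise $Z_\sigma/q_{l-1}$ modulo $p_l$. It is independent of the codeword and nondecreasing in $\sigma$. For the standard decoder,
$$P_e(\sigma)\le\sum_l\varepsilon_l(\sigma)+\Pr[\|Z_\sigma\|_\infty\ge q/2].\tag{1}$$

Put $s=(\det\Lambda)^{1/n}/\sqrt{2\pi e}$. Write $r_{\rm cov}$ for the covering radius and $\lambda_1$ for the minimum distance. A sequence of lattices is

- *Poltyrev-good* if $P_e(s/\sqrt\mu)\to0$ for each fixed $\mu>1$;
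- *packing-good* if $\lambda_1\ge(1-o(1))s\sqrt n$, the Minkowski–Hlawka bound;
- *covering-good* if $r_{\rm cov}\le(1+o(1))s\sqrt n$.

The normalized second moment is at most $r_{\rm cov}^2/(2\pi e\,ns^2)$. So covering-good lattices are good for mean-square quantization.

A sequence *attains the Poltyrev exponent at $\mu$* if $P_e(s/\sqrt\mu)\le e^{-n(E_P(\mu)-o(1))}$, where
$$E_P(\mu)=\begin{cases}\frac12(\mu-1-\ln\mu),&1<\mu\le2,\\ \frac12\ln(e\mu/4),&2\le\mu\le4,\\ \mu/8,&\mu\ge4.\end{cases}$$
For $\mu\le2$ no lattice and no decoder can do better [2].

### 1.2 Previous results

*Single-level lattices.* Erez, Litsyn and Zamir [3] obtained all these properties simultaneously with Construction A. They use nearest-point decoding and a prime that grows at least polynomially in $n$. Nested Construction A codes achieve capacity [4, 5].

*Binary multilevel lattices.* Forney, Trott and Chung [6] showed that Construction D is Poltyrev-good under multistage decoding. Polar lattices achieve this explicitly and efficiently, and reach capacity with Gaussian shaping [7]. They can be good for quantization [8]. The strongest simultaneous result I know is that of Liu, Yuan, Lyu, Ling and Bai [9], which gives the Poltyrev limit and quantization together. It does not give covering, packing or the exponent.

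*Construction $\pi_A$.* Huang and Narayanan [1] proved Poltyrev-goodness under multistage decoding. They did not treat the exponent. They left open quantization-goodness, and with it the capacity of their nested codes. Later work extends the construction to other rings [10, 11].

### 1.3 New results

**Theorem 1 (the limit).** For any sequence of chains, the following are equivalent.

(a) $q/\sqrt{\ln n}\to\infty$.

(b) Some sequence of $q$-ary lattices is covering-good and is Poltyrev-good under the standard decoder.

(c) Some sequence of $q$-ary lattices is Poltyrev-good under some decoder.

**Theorem 2 (the exponent).** For any sequence of chains, the following are equivalent.

(a) There is an index $j=j(n)$ with $p_j\to\infty$ and $p_jp_{j+1}\cdots p_L/\sqrt n\to\infty$.

(b) Some sequence of $q$-ary lattices is packing-good and covering-good, and attains the Poltyrev exponent at every $\mu>1$ under the standard decoder.

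(c) Some sequence of $q$-ary lattices attains the Poltyrev exponent at some $\mu\in(1,2]$ under some multistage decoder.

For distinct primes, in any order, (a) is equivalent to $q/\sqrt n\to\infty$.

The product of the primes up to $P$ is $e^{(1+o(1))P}$. The two theorems therefore determine how large the largest prime must be:

| Construction | Limit and covering | Exponent, packing and covering |
|---|---|---|
| A (one prime) | $\omega(\sqrt{\ln n})$ | $\omega(\sqrt n)$ |
| $\pi_A$ | $(\frac12+o(1))\ln\ln n$ | $(\frac12+o(1))\ln n$ |
| $\pi_D$ with $q=p^L$ | $2$ | any $p\to\infty$ |

With bounded primes the failure is complete.

**Theorem 3 (bounded primes).** Suppose the primes are bounded and the lattices are Poltyrev-good under multistage decoders. Then $\lambda_1=o(s\sqrt n)$. Consequently $P_e(s/\sqrt\mu)\ge e^{-o(n)}$ for every fixed $\mu$ and every decoder, including nearest-point decoding.

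Thus no choice of codes on the chain $\mathbb Z/2\mathbb Z/4\mathbb Z/\cdots$ used for polar lattices can match Theorem 2.

For the power-constrained Gaussian channel, let $\mathsf C=\frac12\ln(1+\mathsf{snr})$. A *nested code* consists, up to scaling, of one representative of each coset of $\Lambda_c$ in $\Lambda_f+u$. Here $\Lambda_c\subseteq\Lambda_f$ are $q$-ary and $u$ is a fixed vector. Power and error probability are averaged over messages. Put
$$\theta(t)=2\sum_{k\ge1}e^{-tk^2}.$$

**Theorem 4 (capacity).** Consider chains that do not depend on $n$, and a receiver that applies linear scaling, removes $u$, and runs the standard decoder.

(a) For every chain, nested codes achieve every rate below $\mathsf C-2\theta\big(\pi q/\sqrt{2(1+\mathsf{snr})}\big)$.

(b) For every $\gamma>0$ there is $q^*=q^*(\gamma,\mathsf{snr})$ such that every chain with $q\ge q^*$ achieves rate $\mathsf C-\gamma$ with all representatives in the Voronoi cell of $\Lambda_c$.

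For the primes $2,3,5,7$ at 30 dB, the gap in (a) is below $2\cdot10^{-6}$ nat. The high-SNR gap of the hypercube-shaped codes in [1] is $0.176$ nat.

**Theorem 5 (algorithms).** Let $q\le\ln n$ be squarefree with $q/\sqrt{\ln n}\to\infty$. There are $q$-ary lattices with a Poltyrev-good multistage decoder and with a quantizer that maps *every* point to a lattice point within $(1+o(1))s\sqrt n$. Both use $n^{1+o(1)}$ arithmetic operations and likelihood evaluations.

The constructions are probabilistic. No efficient component decoders are claimed for Theorems 2 and 4.

## 2. Wrapped Gaussians

Let $\phi_\sigma$ be the $\mathcal N(0,\sigma^2)$ density. For $d>0$ put $f_d(z)=\sum_{k\in\mathbb Z}\phi_\sigma(z+kd)$, and put $f_\infty=\phi_\sigma$. For a scalar $Z\sim\phi_\sigma$ define
$$h_d(\sigma)=-\mathbb E\ln f_d(Z),\qquad e_d=h_d-h_1 .$$
We use $e_d$ only for $d\in\{2,3,\dots,\infty\}$, where $0<e_d\le e_\infty$. On vectors, $f_d$ denotes the product over coordinates. Scaling gives $h_{ad}(a\sigma)=h_d(\sigma)+\ln a$. Also $\frac1n\ln\det\Lambda=h_\infty(s)$.

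**Lemma 6.**

(i) $0\le h_\infty-h_d\le\theta(d^2/8\sigma^2)$ and $0<-h_1\le\theta(4\pi^2\sigma^2)$.

(ii) The functions $h_d$ and $e_d$ are continuous and strictly increasing in $\sigma$. If $\sigma<\tau$, then $\inf_{d\ge2}\,(e_d(\tau)-e_d(\sigma))>0$.

(iii) For each $t>0$ there is $c>0$, independent of $d\le\infty$ and $\sigma$, such that
$$\Pr[\,|\ln f_d(Z_\sigma)+nh_d|>nt\,]\le2e^{-cn}.$$

*Proof.* (i) Since $\ln(1+\sum x_k)\le\sum\sqrt{x_k}$,
$$h_\infty-h_d\le\sum_{k\ne0}\int\sqrt{\phi_\sigma(z)\phi_\sigma(z+kd)}\,dz=\theta(d^2/8\sigma^2).$$
The density $f_1$ is nonconstant, with Fourier coefficients $e^{-2\pi^2\sigma^2k^2}$. Hence $0<\int_0^1f_1\ln f_1\le\int_0^1f_1^2-1=\theta(4\pi^2\sigma^2)$.

(ii) The quantity $h_d$ is the entropy of $Z\bmod d$. For finite $d$, $e_d$ is the conditional entropy of a uniform $U\in\mathbb Z/d\mathbb Z$ given $U+Z\bmod d$. Adding independent noise cannot decrease either, and $e_\infty=\lim_d e_d$.

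These functions are real-analytic in $\sigma$, since for finite $d$ we integrate an analytic function over a compact period. They are nonconstant, since $h_d\to-\infty$ and $e_d\to0$ as $\sigma\to0$. So they are strictly increasing. The infimum is positive because its terms are positive and converge to $e_\infty(\tau)-e_\infty(\sigma)>0$.

(iii) We use Banaszczyk's bounds $f_d(0)e^{-z^2/2\sigma^2}\le f_d(z)\le f_d(0)$. The first follows by pairing $k$ with $-k$, and the second from positivity of the Fourier coefficients. Thus $\ln(f_d(0)/f_d(Z))$ lies between $0$ and $Z^2/2\sigma^2$. It is uniformly subexponential, and Bernstein's inequality applies. ∎

As in [6], the natural redundancy of level $l$ is
$$R_l(\sigma)=h_{q_l}(\sigma)-h_{q_{l-1}}(\sigma)=e_{p_l}(\sigma/q_{l-1}),\qquad\sum_lR_l=e_q .$$
For a divisor $d>1$ of $q$, let $S(d)$ consist, for each prime $p$, of the first $v_p(d)$ levels with $p_l=p$. Here $v_p(d)$ is the exponent of $p$ in $d$. The following inequality lets rates chosen for one decoding order control every divisor:
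$$\sum_{l\in S(d)}R_l(\sigma)\le\begin{cases}e_d(\sigma)&\text{always},\\ e_d(\sigma/2)&\text{if }1\notin S(d).\end{cases}\tag{2}$$
To prove it, let $d_l=\prod_{i\in S(d),\,i<l}p_i\le q_{l-1}$. Then $R_l(\sigma)\le e_{p_l}(\sigma/d_l)=h_{d_lp_l}(\sigma)-h_{d_l}(\sigma)$, and the sum telescopes. If $1\notin S(d)$, then $2d_l\le q_{l-1}$, and the same argument works with $\sigma/2$.

## 3. The ensemble

A *profile* is a list $\rho_1,\dots,\rho_L\ge0$ with $\rho_l\ge\rho_m$ whenever $l<m$ and $p_l=p_m$. Put
$$r_l=\Big\lceil\frac{n\rho_l}{\ln p_l}\Big\rceil,\qquad m_k=\prod_{l:\,r_l\ge k}p_l,\qquad G=\bigoplus_{k\ge1}\mathbb Z/m_k\mathbb Z .$$
For $d\mid q$ we have $|G/dG|=\prod_k\gcd(d,m_k)=\prod_{l\in S(d)}p_l^{r_l}$. Hence
$$0\le\ln|G/dG|-n\sum_{l\in S(d)}\rho_l\le\ln q.\tag{3}$$

Choose $g_1,\dots,g_n\in G$ independently and uniformly. Define $H:\mathbb Z^n\to G$ by $H(x)=\sum x_ig_i$, and let $\Lambda=\ker H$. This lattice is $q$-ary. The value $H(x)$ is uniform on $dG$, where $d=\gcd(x_1,\dots,x_n,q)$.

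For $u\in\mathbb Z^n$ with $u\not\equiv0\pmod{p_l}$,
$$\Pr[u\bmod p_l\in C_l]\le p_l^{-r_l}\le e^{-n\rho_l}.\tag{4}$$
Indeed, membership implies $H(q_{l-1}u)\in q_lG$. The class of $H(q_{l-1}u)$ is uniform in $q_{l-1}G/q_lG\cong\mathbb F_{p_l}^{r_l}$.

### 3.1 Decoding

**Lemma 7.** Fix $\eta>0$ and $K>\sigma>0$. There are $M,c>0$, depending only on these three numbers, with the following property. If $\rho_l=R_l(\sigma)+\eta/q_{l-1}$, then whp:

(i) At every level with $q_{l-1}>M$, no integer vector of norm at most $2K\sqrt n/q_{l-1}$ reduces to a nonzero word of $C_l$. At these levels, $\varepsilon_l(\nu)\le\Pr[\|Z_\nu\|>K\sqrt n]$ for all $\nu>0$.

(ii) $\sum_l\varepsilon_l(\sigma)\le e^{-cn}$.

*Proof.* This is a profile by Lemma 6(ii). Choose $M\ge2$ so that $(8K^2\ln d+4)/d^2\le\eta/(2d)$ for all $d>M$.

(i) Let $d=q_{l-1}>M$ and $k=4K^2n/d^2$. If $d>2K\sqrt n$, there is no nonzero integer vector with $\|u\|^2\le k$. Otherwise their number is at most
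$$d^{2k}\Big(\sum_{i\in\mathbb Z}d^{-2i^2}\Big)^n\le d^{2k}(1+4/d^2)^n\le e^{n\eta/(2d)}.$$
By (4), one of them gives a nonzero codeword with probability at most $e^{-n\eta/(2d)}\le e^{-\eta\sqrt n/(4K)}$. Sum this over the $L=o(n)$ levels.

If $u$ is at least as close to $Z_\nu/d$ as $0$ is, then $\|u\|\le2\|Z_\nu\|/d$. So nearest-point decoding of this level succeeds whenever $\|Z_\nu\|\le K\sqrt n$, and ML decoding has no larger error probability.

(ii) Consider one of the at most $1+\log_2M$ other levels, and send the zero word. The likelihoods $f_{q_l}(Z_\sigma-q_{l-1}v)$, for $v\in\mathbb F_{p_l}^n$, sum to $f_{q_{l-1}}(Z_\sigma)$. So at most $f_{q_{l-1}}(Z_\sigma)/f_{q_l}(Z_\sigma)$ words are at least as likely as zero.

By Lemma 6(iii), this ratio is at most $e^{n(R_l+\eta/(2M))}$ except with exponentially small probability. Since $\rho_l\ge R_l+\eta/M$, (4) shows that $\mathbb E\,\varepsilon_l(\sigma)$ is exponentially small. Apply Markov's inequality, and use (i) with $K>\sigma$ for the remaining levels. ∎

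### 3.2 Covering

The obstacle identified in [1] is that codewords are not pairwise independent. We sort pairs by the gcd of their difference with $q$. This gives one entropy condition per divisor, like the subgroup conditions of Sahebi and Pradhan [12]. The collision estimate is that of the leftover hash lemma. The final squaring step adapts a device of Rogers, also used in [3].

**Lemma 8.** Fix $\tau,\delta>0$, and let $f_d$ have parameter $\tau$. Suppose
$$\ln|G/dG|\le n(e_d(\tau)-\delta)\quad\text{for every divisor }d>1\text{ of }q.$$
Then whp:

(i) $\det\Lambda=|G|$ and $r_{\rm cov}\le(\tau+2)\sqrt n$.

(ii) $Z_\tau\bmod\Lambda$ is within total variation $o(1)$ of the density $f_1/|G|$ on $\mathbb R^n/\Lambda$.

*Proof.* Write $Z_\tau=W+T$ with $W\in\mathbb Z^n$ and $T\in[-\frac12,\frac12)^n$. Let $\mathcal A$ be the set of $z$ such that
$$f_d(z)/f_1(z)\le e^{-n(e_d(\tau)-\delta/2)}\quad\text{for all }d\mid q,\ d>1.$$
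By Lemma 6(iii) and $q=e^{o(n)}$, the probability that $Z_\tau\notin\mathcal A$ is exponentially small.

Fix $T=t$. Let $\omega(w)=\mathbf 1_{\mathcal A}(w+t)\phi_\tau(w+t)/f_1(t)$ be the conditional law of $W$ restricted to $\mathcal A$, and let $m\le1$ be its mass. For $w$ in its support,
$$\omega(w+d\mathbb Z^n)\le f_d(w+t)/f_1(w+t)\le e^{-n(e_d(\tau)-\delta/2)}.$$
Put $Y_g=\omega(H^{-1}(g))$. Then
$$|G|\,\mathbb E\sum_gY_g^2=\sum_{d\mid q}|G/dG|\sum_{\gcd(w-w',q)=d}\omega(w)\omega(w')\le m^2+qe^{-n\delta/2}.$$
By Cauchy–Schwarz, $\mathbb E\sum_g\big|Y_g-m/|G|\big|\le\sqrt q\,e^{-n\delta/4}$. Restore the removed mass and average over $t$. For $U$ uniform on $G$ and independent of $T$, we get
$$\mathbb E_H\,\mathrm{TV}\big((H(W),T),(U,T)\big)\le e^{-\Omega(n)}.\tag{5}$$

Now let $k=\lceil\ln n\rceil$ and apply (5) to the first $n-k$ coordinates. The hypothesis still holds with $\delta/2$, because $e_d\le e_\infty<\infty$. Let $B_0$ be the image under $H$ of the integer vectors supported on these coordinates with norm at most $(\tau+1)\sqrt n$. The rounded Gaussian exceeds this norm with exponentially small probability. So whp $B_0$ misses only a fraction $u_0\le e^{-\Omega(n)}$ of $G$.

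Define $B_i=B_{i-1}\cup(B_{i-1}+g_{n-k+i})$, and let $u_i$ be the fraction it misses. Then $\mathbb E[u_i\mid B_{i-1}]=u_{i-1}^2$. By Markov's inequality, with probability at least $1-k/n$ we have $nu_i\le(nu_{i-1})^2$ for all $i\le k$. Since $\ln|G|=O(n)$, this gives
$$u_k\le e^{-\Omega(n2^k)}<1/|G|.$$
Thus $B_k=G$, so $H$ is onto and $\det\Lambda=|G|$. Every integer point lies within $(\tau+1)\sqrt n+\sqrt k$ of $\Lambda$, and every real point lies within $\sqrt n/2$ of an integer point. This proves (i).

Since $H$ is onto, $w+t\mapsto(H(w),t)$ identifies $\mathbb R^n/\Lambda$ with $G\times[-\frac12,\frac12)^n$. So (5) gives (ii). ∎

## 4. Existence

Assume $q\to\infty$. Fix an integer $\sigma\ge2$ and set
$$\tau=\sigma+1,\qquad K=\sigma^2,\qquad\eta=\tfrac14\inf_{d\ge2}(e_d(\tau)-e_d(\sigma))>0.$$
Use the profile of Lemma 7. By (2), (3) and $\sum_l1/q_{l-1}\le2$, for large $n$,
$$\ln|G/dG|\le n(e_d(\sigma)+2\eta)+\ln q\le n(e_d(\tau)-\eta).$$
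So Lemmas 7 and 8 apply to the same lattice.

Since $h_1<0$ and $h_q\to h_\infty$, eventually $\frac1n\ln|G|\ge e_q(\sigma)\ge h_\infty(\sigma)$. A ball of radius $r\sqrt n$ has volume at most $(2\pi er^2)^{n/2}$, so $s\sqrt n\le r_{\rm cov}$. Therefore whp
$$\sigma\le s\le r_{\rm cov}/\sqrt n\le\sigma+3,\qquad\sum_l\varepsilon_l(\sigma)\le e^{-cn}.\tag{6}$$

### Proof of Theorem 1, (a)⇒(b)

The last term of (1) is at most $2ne^{-q^2/8\sigma^2}$, which tends to $0$. So for each integer $\sigma\ge2$ and all large $n$, some lattice satisfies (6) with the right side of (1) at most $1/\sigma$. Let $\sigma=\sigma(n)\to\infty$ slowly enough. Then $s\sim\sigma\sim r_{\rm cov}/\sqrt n$. The right side of (1) is monotone in the noise level, so (b) follows. ∎

### Proof of Theorem 2, (a)⇒(b)

We may assume $j=1$. Otherwise, build a lattice for the chain $p_j,\dots,p_L$ and multiply it by $q_{j-1}$, so that the first $j-1$ codes are zero.

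Fix $\sigma$ as above. For large $n$ we have $p_1>M$, $q>2K\sqrt n$ and $\rho_1\ge e_{p_1}(\sigma)\ge h_\infty(\sigma)$. In particular, Lemma 7(i) covers every level except the first.

*Short vectors at level one.* Let $\mathcal S$ be the set of integer vectors of norm at most $2K\sqrt n$ that reduce to nonzero words of $C_1$. Let $A(t)$ count those of norm at most $t$, and put $a=(\sigma-1)\sqrt n$. The number of integer points in a ball of radius $t$ is at most the volume of a ball of radius $t+\sqrt n/2$. So for $t\ge a$, (4) gives
$$\mathbb EA(t)\le\Big(\frac{t+\sqrt n/2}{\sigma\sqrt n}\Big)^n\le\Big(1-\frac1{2\sigma}\Big)^n\Big(\frac ta\Big)^n.$$
By Markov's inequality, whp $A(a2^{i/n})<2^{i-1}$ for all the $O(n)$ integers $i\ge1$ needed to pass radius $2K\sqrt n$. By monotonicity,
$$A(t)\le(t/a)^n\quad\text{for all }t>0.\tag{7}$$

*Packing.* A nonzero lattice vector either lies in $q\mathbb Z^n$, or equals $q_{l-1}u$ with $u$ reducing to a nonzero word of some $C_l$. Lemma 7(i) and (7) therefore give $\lambda_1\ge a$.

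*Error probability.* Let $\Pi(\nu)$ be the probability that some $u\in\mathcal S$ satisfies $\|Z_\nu-u\|\le\|Z_\nu\|$. Compare ML with nearest-point decoding at level one, and use (1) and Lemma 7(i). For every $\nu$ we get
$$P_e(\nu)\le\Pi(\nu)+(L+1)\Pr[\|Z_\nu\|>K\sqrt n].\tag{8}$$

Given $\|Z_\nu\|=w$, the probability that $\|Z_\nu-u\|\le w$ is a nonincreasing function $\psi(\|u\|)$. By (7) and Fubini's theorem,
$$\sum_{u\in\mathcal S}\psi(\|u\|)\le\frac{1}{\operatorname{vol}B(0,a)}\int_{\mathbb R^n}\psi(\|u\|)\,du=(w/a)^n.$$
Since $\min(1,x)\le x^\beta$ for $0\le\beta\le1$,
$$\Pi(\nu)\le\mathbb E\Big(\frac{\|Z_\nu\|}{a}\Big)^{\beta n}=\Big(\frac{2\nu^2}{a^2}\Big)^{\beta n/2}\frac{\Gamma((1+\beta)n/2)}{\Gamma(n/2)}.\tag{9}$$
Also by (7), the $k$-th shortest vector of $\mathcal S$ has squared norm at least $a^2k^{2/n}\ge a^2(1+\frac2n\ln k)$. The union bound gives
$$\Pi(\nu)\le e^{-a^2/8\nu^2}\sum_{k\ge1}k^{-a^2/(4n\nu^2)}.\tag{10}$$

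Now let $\sigma\to\infty$ slowly. The resulting lattices are packing-good and covering-good. Fix $\mu>1$ and put $\nu=s/\sqrt\mu$. Then $a^2/(n\nu^2)\to\mu$. Also $K/\nu\to\infty$, so the last term of (8) is superexponentially small.

By Stirling's formula, (9) has exponent
$$\tfrac\beta2\ln(e\mu)-\tfrac{1+\beta}2\ln(1+\beta).$$
At $\beta=\min(\mu-1,1)$ this equals $E_P(\mu)$ for $\mu\le4$. For $\mu>4$ the sum in (10) is bounded, which gives exponent $\mu/8$. ∎

For the last sentence of Theorem 2, suppose the primes are distinct and $q/\sqrt n\to\infty$. Choose integers $B\to\infty$ with $B!=o(q/\sqrt n)$, and let $j$ be the first index with $p_j>B$. Then $q_{j-1}\le B!$, so (a) holds. The reverse implication is immediate, as is (b)⇒(c) in both theorems.

## 5. Converses

For $d=q_l$ with $0\le l\le L$, put
$$I_d=[d\mathbb Z^n:\Lambda\cap d\mathbb Z^n],\qquad V_d=\det(\Lambda+d\mathbb Z^n).$$
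Then $I_dV_d=\det\Lambda$. In the next lemma, $d$ and $\sigma$ may depend on $n$.

**Lemma 9.**

(i) If some decoder has $P_e(\sigma)\le\frac12$, then $\frac1n\ln I_d\ge h_\infty(\sigma)-h_d(\sigma)-o(1)$.

(ii) If $D$ is multistage and $\inf_{x\in\Lambda}\Pr[D(x+Z_\sigma)\equiv x\bmod d]$ is bounded away from $0$, then $\frac1n\ln V_d\ge h_d(\sigma)-o(1)$.

*Proof.* Fix $t>0$.

(i) Nearest-point decoding is optimal, so a half-open Voronoi cell $F$ has Gaussian measure at least $\frac12$. It contains at most $I_d$ points of each coset of $d\mathbb Z^n$, so $\int_Ff_d\le I_d$. By Lemma 6(iii), whp $\phi_\sigma(Z_\sigma)\le e^{-n(h_\infty-h_d-t)}f_d(Z_\sigma)$. Hence $\frac12-o(1)\le I_de^{-n(h_\infty-h_d-t)}$.

(ii) The $d^n/V_d$ possible values of $D(y)\bmod d$ partition the torus $\mathbb R^n/d\mathbb Z^n$. One part has volume at most $V_d$. Send a point of the corresponding class. Whp $f_d(Z_\sigma)\le e^{-n(h_d-t)}$, so the success probability is at most $o(1)+V_de^{-n(h_d-t)}$. ∎

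### Proof of Theorem 1, (c)⇒(a)

By a diagonal choice there is $\sigma=(1-o(1))s$ with $P_e(\sigma)\to0$. For this $\sigma$,
$$\tfrac1n\ln\det\Lambda=h_\infty(\sigma)+o(1).\tag{11}$$
Lemma 9(i) with $d=1$ gives $h_1(\sigma)\ge-o(1)$. Since $h_1$ is negative and increasing, $\sigma\to\infty$.

The Voronoi cell lies in $[-q/2,q/2]^n$, while $\|Z_\sigma\|_\infty\sim\sigma\sqrt{2\ln n}$ in probability. Thus
$$s\to\infty\quad\text{and}\quad q\ge s\sqrt{\ln n}\ \text{ eventually}.\tag{12}$$
This proves (a). ∎

### Proof of Theorem 3

Let $P$ bound the primes, take $\sigma$ as in (11), and fix a large $X$. By (12), there is a first $d=q_l$ with $d\ge X\sigma$, and it satisfies $d\le PX\sigma$. Lemma 9(ii), (11) and Lemma 6(i) give
$$\tfrac1n\ln I_d\le\theta(X^2/8)+o(1).$$
So for large $n$, the integer $k=\lfloor\log_2I_d\rfloor+1$ satisfies $k\le2\theta(X^2/8)n\le n$.

Two of the $2^k>I_d$ points of $\{0,d\}^k\times\{0\}^{n-k}$ differ by a lattice vector. Hence
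$$\limsup\frac{\lambda_1}{s\sqrt n}\le PX\sqrt{2\theta(X^2/8)}.$$
The right side tends to $0$ as $X\to\infty$.

Finally, any decoder must distinguish two points at distance $\lambda_1$. So $P_e(\nu)\ge Q(\lambda_1/2\nu)$, where $Q$ is the Gaussian tail function. At $\nu=s/\sqrt\mu$ this is $e^{-o(n)}$. ∎

### Proof of Theorem 2, (c)⇒(a)

We use the change-of-measure method of the sphere-packing bound, applied to the noise modulo $q_l$. Put $\nu=s/\sqrt\mu$. Since $\mu\le2$, the exponent is a relative entropy: $E_P(\mu)=\mathrm{KL}(\phi_s\|\phi_\nu)$.

*Step 1: the decoder works up to the limit.* Fix $b\in(\mu^{-1/2},1)$. Then $\mathrm{KL}(\phi_{bs}\|\phi_\nu)$ is a constant smaller than $E_P(\mu)$. By the law of large numbers, for some $t>0$, whp
$$\phi_{bs}(Z_{bs})\le e^{n(E_P(\mu)-t)}\phi_\nu(Z_{bs}).$$
So the given decoder has $P_e(bs)\to0$. Letting $b\uparrow1$ slowly gives $\sigma=(1-o(1))s$ with $P_e(\sigma)\to0$. Hence (11) and (12) hold.

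*Step 2: no $q_l$ is comparable to $s$.* Suppose that along a subsequence some $d=q_l$ has $d/s\to\xi\in(0,\infty)$. Lemma 9(i) and (11) give
$$\tfrac1n\ln V_d\le h_d(\sigma)+o(1)=\ln s+h_\xi(1)+o(1).$$
Fix $b>1$. Then $h_d(bs)=\ln s+h_\xi(b)+o(1)$ is larger by a positive constant. By Lemma 9(ii), there are points $x\in\Lambda$ for which the set
$$\mathcal E=\{z:\ D(x+z)\not\equiv x\bmod d\}$$
has $\Pr[Z_{bs}\in\mathcal E]\to1$. By hypothesis, $\Pr[Z_\nu\in\mathcal E]\le e^{-n(E_P(\mu)-o(1))}$.

Because $D$ is multistage, membership in $\mathcal E$ depends only on $z\bmod d$. Data processing gives
$$\mathrm{KL}(Z_{bs}\bmod d\,\|\,Z_\nu\bmod d)\ge\Pr[Z_{bs}\in\mathcal E]\ln\frac1{\Pr[Z_\nu\in\mathcal E]}-\ln2.$$
Divide by $n$, let $n\to\infty$, and then let $b\downarrow1$. We obtain
$$E_P(\mu)\le\mathrm{KL}\big(\mathcal N(0,1)\bmod\xi\,\big\|\,\mathcal N(0,1/\mu)\bmod\xi\big).$$
The likelihood ratio of these two Gaussians is not periodic, so reduction modulo $\xi$ strictly decreases their relative entropy. The right side is therefore less than $E_P(\mu)$, a contradiction.

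*Step 3.* Let $j$ be the first index with $q_j>s$. By (12), $1\le j\le L$. Step 2 forces $q_{j-1}/s\to0$ and $q_j/s\to\infty$, so $p_j\to\infty$. Moreover, $Q(q/2\nu)\le P_e(\nu)\le e^{-\Omega(n)}$ gives $q=\Omega(s\sqrt n)$. Hence $q/(q_{j-1}\sqrt n)\to\infty$. ∎

The lattices built for Theorem 2 in Section 4 have one level that spans the noise scale. Steps 2 and 3 show that this is unavoidable.

## 6. Proof of Theorem 4

Scale the channel so that the power is $\tau^2$, with $\tau$ chosen below. The noise $Z'$ then has variance $\tau^2/\mathsf{snr}$. Put
$$\alpha=\frac{\mathsf{snr}}{1+\mathsf{snr}},\qquad\sigma=\frac{\tau}{\sqrt{1+\mathsf{snr}}}.$$
For an independent $Z_\tau$, the vector $\alpha Z'-(1-\alpha)Z_\tau$ has the law of $Z_\sigma$.

*The lattices.* Take any $\eta>0$ with
$$3\eta\le\inf_{d\ge2}\big(e_d(\tau)-e_d(\max\{\sigma,\tau/2\})\big).$$
Let $c$ be the constant of Lemma 7 for $\sigma$, $\eta$ and $K=2\sigma$. It does not depend on the chain. Put $\kappa=\min(\eta,c/4)$ and define
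$$\rho_l^f=R_l(\sigma)+\frac\eta{q_{l-1}},\qquad\rho_l^c=R_l(\tau)+\frac\eta{q_{l-1}}\ \ (l\ge2),\qquad\rho_1^c=R_1(\tau)-\sum_{l\ge2}\frac\eta{q_{l-1}}-\kappa.$$
We have $\rho_1^c\ge R_1(\tau)-2\eta\ge e_{p_1}(\max\{\sigma,\tau/2\})+\eta$. So $\rho^c$ is a profile, and $\rho_l^c\ge\rho_l^f$ for all $l$. Thus $G_f$ is a quotient of $G_c$. Composing $H_c$ with the quotient map couples the two ensembles so that $\Lambda_c\subseteq\Lambda_f$.

By (2), $\sum_{l\in S(d)}\rho_l^c$ is at most $e_d(\tau)-\kappa$ if $1\in S(d)$. Otherwise it is at most $e_d(\tau/2)+\eta\le e_d(\tau)-\kappa$. So Lemma 8 applies to $\Lambda_c$ with $\delta=\kappa/2$, and Lemma 7 applies to $\Lambda_f$. Fix a pair satisfying both conclusions.

By (3) and Lemma 6(i), the rate is at least
$$e_q(\tau)-e_q(\sigma)-3\eta-o(1)\ \ge\ \mathsf C-\theta(q^2/8\tau^2)-\theta(4\pi^2\sigma^2)-3\eta-o(1).\tag{13}$$

*Transmission.* Draw $u$ from the density $f_1/|G_c|$ on $\mathbb R^n/\Lambda_c$, with parameter $\tau$. For a message $v\in\Lambda_f/\Lambda_c$, send a representative $X$ of the coset $v+u$. This coset has the same law as $u$, because $f_1$ is $\mathbb Z^n$-periodic. The receiver forms
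$$\alpha Y-u=(X-u)+\big(\alpha Z'-(1-\alpha)X\big),\qquad X-u\in\Lambda_f.$$
The $L$ coded stages recover $X-u$ modulo $q$, and hence the message, unless the bracketed noise lies in a fixed set $\mathcal E$. By Lemma 7, $\Pr[Z_\sigma\in\mathcal E]\le e^{-cn}$.

*Part (a).* Choose $X$ in its coset with probability proportional to $\phi_\tau$. This is dithered Gaussian shaping, as in [13]. By Lemma 8(ii), $X$ is within total variation $o(1)$ of $Z_\tau$. So whp decoding succeeds and $\|X\|^2\le n(\tau^2+o(1))$.

Take $\tau^4=q^2(1+\mathsf{snr})/(32\pi^2)$. Both arguments of $\theta$ in (13) then equal $\pi q/\sqrt{2(1+\mathsf{snr})}$, and $\eta$ may be arbitrarily small.

*Part (b).* Choose $\tau$ large, then $\eta$ small, then $q^*$ large. We can arrange that for all $q\ge q^*$ the loss in (13) is below $\gamma/2$ and $\theta(q^2/8\tau^2)\le\kappa$. Then $|G_c|\ge e^{n(e_\infty(\tau)-2\kappa)}$.

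Let $X$ be the Voronoi representative, which has density $f_1/|G_c|$ on the Voronoi cell. By Lemma 8(ii), we can couple $X$ with $Z_\tau$ so that whp $X\equiv Z_\tau\bmod\Lambda_c$. On that event $f_1(X)=f_1(Z_\tau)$ and $\|X\|\le\|Z_\tau\|$. So whp $\|X\|^2\le n(\tau^2+o(1))$ and, by Lemma 6(iii),
$$\frac{f_1(X)}{|G_c|\,\phi_\tau(X)}\le\frac{f_1(Z_\tau)}{|G_c|\,\phi_\tau(Z_\tau)}\le e^{3\kappa n}.$$
Outside a set of probability $o(1)$, the density of $X$ is thus at most $e^{3\kappa n}\phi_\tau$. Comparing with the Gaussian as in [4], the error probability is at most $o(1)+e^{3\kappa n-cn}=o(1)$.

*Removing the randomness.* In both parts, fix $u$ and the representatives so that two quantities are $o(1)$: the average error probability, and the fraction of messages violating the norm bound. Give the violating messages their Voronoi representatives, which have squared norm at most $nq^2/4$. The average power is then at most $\tau^2+o(1)$. Designing for a slightly smaller $\mathsf{snr}$ absorbs the $o(1)$. ∎

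## 7. Proof of Theorem 5

We use Forney's concatenation, which was applied to nested lattice codes in [14]. Fix an integer $\sigma\ge2$ and let $m=\lceil\sqrt{\ln n}\rceil$. Since $\ln q=o(m)$, there is an $m$-dimensional $q$-ary lattice $\Lambda_0$ satisfying (6). Exhaustive decoding and quantization for $\Lambda_0$ cost $q^{O(m)}=n^{o(1)}$ operations.

Put $b=\lceil e^m\rceil$, $N=mb=n^{o(1)}$ and $T=\lfloor N/\ln^6n\rfloor$. Let $\mathcal B_l\subseteq\mathbb F_{p_l}^N$ be a shortened BCH code that has $O(T\ln N)$ parity checks and corrects $T$ errors in polynomial time. Define
$$\Lambda'=\{x\in\Lambda_0^b:\ x\bmod p_l\in\mathcal B_l\text{ for all }l\}.$$

*Decoding.* Since $q$ is squarefree, the $l$-th code of $\Lambda'$ lies in $C_l(\Lambda_0)^b\cap\mathcal B_l$. At stage $l$, decode the $b$ blocks by ML and then apply the BCH decoder. At noise level at most $\sigma$, blocks fail independently, each with probability at most $e^{-cm}=o(T/N)$. The stage fails only if more than $T/m$ blocks fail. By the Chernoff bound, this has probability at most $2^{-T/m}\le n^{-2}$ for large $n$.

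*Quantization.* First find the nearest point of $\Lambda_0^b$, block by block. The group $\Lambda_0^b/\Lambda'$ is generated by a fixed set of at most
$$\log_2[\Lambda_0^b:\Lambda']=O(T\ln N\ln q)$$
blocks, since each block that enlarges a subgroup at least doubles it. Linear algebra over the fields $\mathbb F_{p_l}$ finds a correction, supported on these blocks, that moves the point into $\Lambda'$. Reduced modulo $q$, the correction has squared norm $O(q^2mT\ln N\ln q)=o(N)$.

Finally, take $\Lambda=(\Lambda')^{\lfloor n/N\rfloor}\times q\mathbb Z^{n\bmod N}$. Then $s\ge\sigma-o(1)$, and the quantizer always returns a point within $(\sigma+3+o(1))\sqrt n$. The decoding error at noise level at most $\sigma$, including the final rounding, is $o(1)$. Both algorithms cost $n\,N^{O(1)}q^{O(m)}=n^{1+o(1)}$ operations. Let $\sigma\to\infty$ slowly. ∎
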